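\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\K}{\mathbb K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\bu}{\bullet}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
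\allowdisplaybreaks

\begin{document}

\title[Bialgebras induced by Rota-Baxter Lie bialgebras]{The bialgebras induced by Rota-Baxter Lie bialgebras: arbitrary weights and a sharp converse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bai, Guo, Liu and Ma proved that a Rota-Baxter Lie bialgebra of weight zero induces a special L-dendriform bialgebra. We extend this to every weight and prove a converse. The subquotients of the induced bialgebras are exactly the special L-dendriform bialgebras in weight zero, and exactly their post-Lie analogs in each nonzero weight. A bialgebra of dimension $n$ is recovered from an explicit Rota-Baxter Lie bialgebra of dimension $3n$, and this dimension is optimal for every weight and every $n\geq2$. In weight zero the construction gives an isometric embedding of Manin triples, whereas in nonzero weight such an embedding exists only for bialgebras that are already induced. The same construction turns the Yang-Baxter equation of an arbitrary special L-dendriform algebra, for antisymmetric tensors, into an admissible classical Yang-Baxter equation.
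\end{abstract}

\subjclass[2020]{17B38, 17B62, 17D25, 17A30, 16T25}
\keywords{Rota-Baxter Lie bialgebra; special L-dendriform bialgebra; post-Lie algebra; Manin triple; double extension; classical Yang-Baxter equation}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which bialgebras can be obtained from the Rota-Baxter Lie bialgebras of \cite{BGLM}, for every weight, and how large a Rota-Baxter Lie bialgebra is needed to obtain them.

\subsection{Structures induced by Rota-Baxter operators}

\subsubsection{Rota-Baxter Lie algebras}
A {\bf Rota-Baxter operator of weight $\lambda$} on a Lie algebra $\g$ is a linear map $P:\g\to\g$ with
\[
[Px,Py]=P([Px,y]+[x,Py]+\lambda[x,y]),\quad\forall x,y\in\g.
\]
For $\lambda=0$, the product $x\circ y=[Px,y]$ is pre-Lie \cite{GS}. For general $\lambda$, this product and the bracket $\lambda[x,y]$ form a post-Lie algebra \cite{BGN,Va}.

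At the level of algebras, the passage back is well understood. Gubarev and Kolesnikov \cite{GK} embedded every pre-Lie or post-Lie algebra into a Rota-Baxter Lie algebra of twice its dimension. More recently, Gubarev, Li, Sheng and Wang \cite{GLSW} found the cohomological obstruction for an inner post-Lie algebra to be induced by an operator on the same space.

\subsubsection{Rota-Baxter Lie bialgebras}
Bai, Guo, Liu and Ma \cite{BGLM} defined a Rota-Baxter Lie bialgebra $(\g,P,\delta,Q)$ as a Lie bialgebra with two compatible operators, and characterized it by a Manin triple of Rota-Baxter Lie algebras. The case $Q=-P-\lambda\,\id$ is closely tied to factorizable Lie bialgebras \cite{LS}. In weight zero, it is proved in \cite{BGLM} that the operations $[Px,y]$ and $-Q[x,y]$, with their counterparts on $\g^*$, give a special L-dendriform bialgebra. Such bialgebras had been introduced by Bai, Hou and Chen \cite{BHC} in the study of flat left-invariant pseudo-metrics.

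For nonzero weights, the closest work is that of Lu, Bai and Guo \cite{LBG}. They described the Manin triples of post-Lie algebras whose form satisfies a Codazzi-type condition by means of pp-post-Lie bialgebras. They also showed that a Rota-Baxter operator of weight one on a quadratic Lie algebra produces a post-Lie algebra with a form of this type.

\subsubsection{The converse problem}
These constructions lead from Rota-Baxter operators to the induced structures. To our knowledge no converse has been given for bialgebras, even in weight zero. The embedding of \cite{GK} does not provide one: it yields neither the operator $Q$ nor a cobracket, and the Lie algebra it produces need not be quadratic.

\subsection{A realization theorem and its optimality}

We introduce special post-L-dendriform bialgebras. They correspond to those Manin triples of \cite{LBG} whose form is left-invariant, and they reduce to special L-dendriform bialgebras when the post-Lie bracket and cobracket vanish. We call a bialgebra $A$ a subquotient of a bialgebra $G$ if there are subspaces $I\subseteq S\subseteq G$ such that $A=S/I$ and $A^*=I^\perp/S^\perp$ as algebras. Our results are as follows.

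\begin{enumerate}
\item Fix a weight $\lambda$. The subquotients of the bialgebras induced by Rota-Baxter Lie bialgebras of weight $\lambda$ are exactly the special L-dendriform bialgebras if $\lambda=0$, and exactly the special post-L-dendriform bialgebras if $\lambda\neq0$. Each such $A$ comes from an explicit Rota-Baxter Lie bialgebra $\wt A$ of dimension $3\dim A$ (Theorem~\ref{thm:main}).
\item For every $\lambda$ and every $n\geq2$, some $A$ of dimension $n$ cannot be obtained from dimension less than $3n$. Moreover, subquotients cannot be replaced by quotients of sub-bialgebras, or by sub-bialgebras of quotients (Theorem~\ref{thm:sharp}).
\item For $\lambda=0$, the Manin triple of $A$ embeds isometrically into an induced one. For $\lambda\ne0$ this happens only when $A$ is itself induced (Corollary~\ref{cor:embed} and Proposition~\ref{pro:rigid}).
\item An antisymmetric tensor solves the Yang-Baxter equations of $A$ if and only if its lift solves the admissible classical Yang-Baxter equation (CYBE) in $\wt A$ (Theorem~\ref{thm:ybe}).
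\end{enumerate}

Thus the horizontal arrows of the following diagram go in both directions, for every weight. The arrows pointing right are, in weight zero, those of \cite{BGLM}.
\[
{\small\xymatrix@C=2.4cm{
\txt{Rota-Baxter\\ Lie bialgebras}\ar@<.6ex>[r]^-{\text{induction}}\ar@{<=>}[d] &
\txt{special post-L-dendriform\\ bialgebras}\ar@<.6ex>[l]^-{A\mapsto\wt A}\ar@{<=>}[d]\\
\txt{Manin triples of\\ Rota-Baxter Lie algebras}\ar@<.6ex>[r]^-{\text{induction}} &
\txt{Manin triples of post-Lie algebras\\ with a left-invariant form}\ar@<.6ex>[l]^-{D\mapsto\wt D}
}}
\]

The lift combines two known devices. Its Lie algebra is a double extension in the sense of Medina and Revoy \cite{MR} (see \cite{BBM} for double extensions of Manin triples). Its Rota-Baxter operator extends by zero, up to normalization, the operator of \cite{GK}. The link between them is that the cocycle of the double extension is, up to sign, the second L-dendriform operation, and the adjoint of the Rota-Baxter operator recovers this operation. The lower bound in (b) comes from finding three coprime factors of degree $n$ in one characteristic polynomial.

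\subsection{Layout of the paper}
Section~\ref{sec:2} sets up doubles and subquotients, and characterizes special post-L-dendriform bialgebras by Manin triples. Section~\ref{sec:3} gives the induction in arbitrary weight, proves the converse and treats embeddings. Section~\ref{sec:4} lifts solutions of the Yang-Baxter equations and proves optimality.

\smallskip
\noindent{\bf Notations.}
Vector spaces have finite dimension over a field $\K$ of characteristic zero. The flip of tensor factors is $\tau$. For a linear map $T$, its transpose is $T^*$, and $T^{(2)}=T\ot\id+\id\ot T$. For a product $*$ we put $\LL_*(x)y=x*y=\RR_*(y)x$, and $\LL_*^*(x)=-\LL_*(x)^*$, $\RR_*^*(x)=-\RR_*(x)^*$. The space $A\oplus A^*$ always carries the form
\[
\B_d(x+a,y+b)=\langle x,b\rangle+\langle y,a\rangle,
\]
and $\pi_+,\pi_-$ are its projections onto $A$ and $A^*$.

\section{Special post-L-dendriform bialgebras and Manin triples}\label{sec:2}

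We first treat doubles and subquotients without imposing any identities of degree three. We then find the conditions under which the double is a post-Lie algebra.

\subsection{Doubles and subquotients}

An {\bf $\Omega$-algebra} is a vector space with three bilinear operations $\circ,\tl,\bu$, of which $\tl$ and $\bu$ are antisymmetric. Subalgebras, two-sided ideals and homomorphisms refer to all three operations. We abbreviate
\[
\{x,y\}=x\circ y-y\circ x+x\bu y,\qquad x\tr y=x\circ y-x\tl y+x\bu y.
\]

\begin{defi}
A {\bf metric $\Omega$-algebra} is an $\Omega$-algebra $D$ with a nondegenerate symmetric bilinear form $\B$ such that
\begin{equation}\label{eq:metric}
\B(u\bu v,w)=\B(u,v\bu w),\qquad \B(u\circ v,w)=-\B(u,v\tl w),\quad\forall u,v,w\in D.
\end{equation}
\end{defi}

Since $\tl$ is antisymmetric, $\B$ is then {\bf left-invariant}: $\B(u\circ v,w)=-\B(v,u\circ w)$. Conversely, a left-invariant $\B$ determines an antisymmetric $\tl$ by Eq.~\eqref{eq:metric}. So the structure amounts to the two trilinear forms
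\[
\theta(u,v,w)=\B(u\circ v,w),\qquad\chi(u,v,w)=\B(u\bu v,w),
\]
subject only to $\theta$ being alternating in $v,w$ and $\chi$ being alternating. Eq.~\eqref{eq:metric} also gives
\begin{equation}\label{eq:coad}
\B(u\tr v,w)=-\B(v,\{u,w\}).
\end{equation}

An {\bf $\Omega$-pair} is a vector space $A$ with $\Omega$-algebra structures on both $A$ and $A^*$.

\begin{lem}\label{lem:double}
For an $\Omega$-pair $A$, there is a unique metric $\Omega$-algebra structure on $(A\oplus A^*,\B_d)$ having $A$ and $A^*$ as subalgebras. We call it the {\bf double} $D(A)$.
\end{lem}

\begin{proof}
The requirement says that $\theta$ and $\chi$ vanish on $A\times A\times A$, that
\begin{equation}\label{eq:forms}
\begin{gathered}
\theta(x,y,a)=\langle x\circ y,a\rangle,\qquad \theta(a,x,y)=-\langle x\tl y,a\rangle,\\
\chi(x,y,a)=\langle x\bu y,a\rangle,\qquad\forall x,y\in A,\ a\in A^*,
\end{gathered}
\end{equation}
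and that the same holds with $A$ and $A^*$ interchanged. These values extend uniquely to forms with the required symmetries.
\end{proof}

Explicitly, the mixed products of $x\in A$ and $a\in A^*$ are
\begin{equation}\label{eq:mixed}
\begin{gathered}
x\circ a=\LL_\circ^*(x)a+\LL_\tl^*(a)x,\qquad a\circ x=\LL_\tl^*(x)a+\LL_\circ^*(a)x,\\
x\bu a=\LL_\bu^*(x)a-\LL_\bu^*(a)x,\qquad x\tl a=\RR_\circ^*(x)a-\RR_\circ^*(a)x,\\
\{x,a\}=\LL_\tr^*(x)a-\LL_\tr^*(a)x.
\end{gathered}
\end{equation}

\begin{defi}\label{defi:subq}
Let $G$ be an $\Omega$-pair and $I\subseteq S\subseteq G$ be subspaces, with annihilators $S^\perp\subseteq I^\perp\subseteq G^*$. Suppose that
\begin{enumerate}
\item $S$ is a subalgebra of $G$ and $I$ is an ideal of $S$;
\item $I^\perp$ is a subalgebra of $G^*$ and $S^\perp$ is an ideal of $I^\perp$.
\end{enumerate}
Then $S/I$, with dual space $I^\perp/S^\perp$, is an $\Omega$-pair. Any $\Omega$-pair isomorphic to it is called a {\bf subquotient} of $G$.
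\end{defi}

In terms of comultiplications, (b) says that $I$ is a coideal of $G$ and $S/I$ is a subcoalgebra of $G/I$. The case $I=0$ gives sub-bialgebras and the case $S=G$ gives quotient bialgebras.

\begin{lem}\label{lem:reduction}
In the situation of Definition~\ref{defi:subq}, $C=S\oplus I^\perp$ is a subalgebra of $D(G)$. The natural surjection $\phi:C\to D(S/I)$, whose kernel is $C^\perp=I\oplus S^\perp$, is a homomorphism.
\end{lem}

\begin{proof}
The map $\phi$ preserves $\B_d$. By Eq.~\eqref{eq:forms} and conditions (a) and (b), it also preserves $\theta$ and $\chi$. Hence for each of the three operations $*$,
\[
\B_d(u*v,w)=\B_d(\phi u*\phi v,\phi w),\quad\forall u,v,w\in C.
\]
Taking $w\in C^\perp$ shows that $u*v\in C$. The left side then equals $\B_d(\phi(u*v),\phi w)$ for all $w\in C$, so $\phi(u*v)=\phi u*\phi v$.
\end{proof}

\subsection{Special post-L-dendriform bialgebras}

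Recall \cite{Va} that $(A,\circ,\bu)$ is a {\bf post-Lie algebra} if $\bu$ is a Lie bracket and
\begin{align}
x\circ(y\bu z)&=(x\circ y)\bu z+y\bu(x\circ z),\label{eq:pl1}\\
\{x,y\}\circ z&=x\circ(y\circ z)-y\circ(x\circ z),\quad\forall x,y,z\in A.\label{eq:pl2}
\end{align}
Then $\{-,-\}$ is a Lie bracket as well. The case $\bu=0$ is that of pre-Lie algebras.

\begin{defi}
A {\bf special post-L-dendriform algebra} is an $\Omega$-algebra $A$ such that $(A,\circ,\bu)$ is a post-Lie algebra and, for all $x,y,z\in A$,
\begin{gather}
x\tl(y\bu z)+y\tl(z\bu x)+z\tl(x\bu y)=0,\label{eq:s1}\\
x\tr(y\tl z)=(x\circ y)\tl z+y\tl(x\circ z).\label{eq:s2}
\end{gather}
\end{defi}

For an $\Omega$-pair $A$, let $\Diamond,\nabla,\partial,\Delta:A\to A\ot A$ be the linear duals of the operations $\circ,\tl,\bu,\tr$ of $A^*$ respectively.

\begin{defi}\label{defi:bialg}
A {\bf special post-L-dendriform bialgebra} is an $\Omega$-pair $A$ such that $A$ and $A^*$ are special post-L-dendriform algebras and, for all $x,y\in A$,
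\begin{align}
\partial(x\bu y)={}&\LL_\bu(x)^{(2)}\partial y-\LL_\bu(y)^{(2)}\partial x,\label{eq:b1}\\
\partial(x\circ y)={}&\LL_\circ(x)^{(2)}\partial y+\LL_\bu(y)^{(2)}\nabla x,\label{eq:b2}\\
\Diamond(x\bu y)={}&(\id\ot\LL_\bu(x))\Diamond y-(\id\ot\LL_\bu(y))\Diamond x\label{eq:b3}\\
&+(\LL_\tl(y)\ot\id)\partial x-(\LL_\tl(x)\ot\id)\partial y,\notag\\
\nabla\{x,y\}={}&\LL_\circ(x)^{(2)}\nabla y-\LL_\circ(y)^{(2)}\nabla x,\label{eq:b4}\\
\partial(x\tl y)={}&(\id-\tau)\big((\id\ot\LL_\tl(x))\Diamond y-(\id\ot\LL_\tl(y))\Diamond x-\Diamond(x\tl y)\big),\label{eq:b5}\\
\Diamond(x\circ y)={}&(\LL_\tr(x)\ot\id+\id\ot\LL_\circ(x))\Diamond y\label{eq:b6}\\
&+(\id\ot\RR_\circ(y))\Delta x-(\LL_\tl(y)\ot\id)\nabla x.\notag
\end{align}
\end{defi}

\begin{rmk}\label{rmk:zero}
Suppose that $\bu=0$ on $A$ and $A^*$. By \cite[Proposition~2.17]{BGLM}, the algebra axioms then say that $(A,\tr,\tl)$ and $(A^*,\tr,\tl)$ are special L-dendriform algebras. Eqs.~\eqref{eq:b1}--\eqref{eq:b3} become trivial, and Eqs.~\eqref{eq:b4}--\eqref{eq:b6} become the three conditions of \cite[Definition~3.19]{BGLM}. So this case is exactly that of {\bf special L-dendriform bialgebras}.
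\end{rmk}

We call a metric $\Omega$-algebra $D$ a {\bf metric post-Lie algebra} if $(D,\circ,\bu)$ is a post-Lie algebra. When $D(A)$ is one, we call $(D(A),A,A^*)$ a {\bf Manin triple of post-Lie algebras with a left-invariant form}. The second part of the next theorem is due to \cite{BHC} for $\bu=0$. It is the left-invariant counterpart of the equivalence in \cite{LBG}.

\begin{thm}\label{thm:manin}
\begin{enumerate}
\item Every metric post-Lie algebra is a special post-L-dendriform algebra.
\item An $\Omega$-pair $A$ is a special post-L-dendriform bialgebra if and only if $D(A)$ is a metric post-Lie algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D$ be a metric $\Omega$-algebra. Pair the Jacobi identity and Eqs.~\eqref{eq:pl1}, \eqref{eq:pl2} for $u,v,w$ with a fourth element $t$. By Eq.~\eqref{eq:metric}, they are respectively equivalent to the vanishing of
\begin{align*}
\Phi_1(u,v,w,t)&=\B(u\bu v,w\bu t)+\B(v\bu w,u\bu t)+\B(w\bu u,v\bu t),\\
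\Phi_2(u,v,w,t)&=\B(u\circ v,w\bu t)+\B(u\circ w,t\bu v)+\B(u\circ t,v\bu w),\\
\Phi_3(u,v,w,t)&=\B(u\circ w,v\circ t)-\B(v\circ w,u\circ t)+\B(\{u,v\},w\tl t).
\end{align*}
Here $\Phi_1$ is alternating, $\Phi_2$ is alternating in $v,w,t$, and $\Phi_3$ is alternating in $u,v$ and in $w,t$. By Eqs.~\eqref{eq:metric} and \eqref{eq:coad},
\begin{equation}\label{eq:rotate}
\begin{aligned}
\Phi_2(t,u,v,w)&=-\B\big(t,\ u\tl(v\bu w)+v\tl(w\bu u)+w\tl(u\bu v)\big),\\
\Phi_3(u,t,v,w)&=\B\big(t,\ (u\circ v)\tl w+v\tl(u\circ w)-u\tr(v\tl w)\big).
\end{aligned}
\end{equation}
This proves (a).

For (b), take $D=D(A)$ with each argument in $A$ or in $A^*$. The three forms vanish when all arguments lie in the same summand.

Suppose that exactly one argument lies in $A^*$. By the symmetries, it may be put either in the last position or in the position of $t$ in Eq.~\eqref{eq:rotate}. The first possibility gives the post-Lie axioms for $A$, and the second gives Eqs.~\eqref{eq:s1} and \eqref{eq:s2} for $A$. Likewise, the components with exactly one argument in $A$ vanish if and only if $A^*$ is a special post-L-dendriform algebra.

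Up to the symmetries, the remaining components are
\begin{equation}\label{eq:six}
\begin{gathered}
\Phi_1(x,y,a,b),\quad\Phi_2(x,y,a,b),\quad\Phi_2(a,b,x,y),\\
\Phi_3(x,y,a,b),\quad\Phi_3(a,b,x,y),\quad\Phi_3(x,a,y,b),
\end{gathered}
\end{equation}
with $x,y\in A$ and $a,b\in A^*$. Eq.~\eqref{eq:mixed} gives
\begin{align*}
\B_d(x\bu a,y\bu b)&=\langle(\LL_\bu(x)\ot\id)\partial y-(\id\ot\LL_\bu(y))\partial x,\ a\ot b\rangle,\\
\B_d(x\circ a,y\bu b)&=\langle(\LL_\circ(x)\ot\id)\partial y+(\id\ot\LL_\bu(y))\nabla x,\ a\ot b\rangle,\\
\B_d(a\circ x,y\bu b)&=\langle(\LL_\tl(x)\ot\id)\partial y+(\id\ot\LL_\bu(y))\Diamond x,\ a\ot b\rangle,\\
\B_d(x\circ a,y\circ b)&=\langle(\id\ot\LL_\circ(y))\nabla x-(\LL_\circ(x)\ot\id)\nabla y,\ a\ot b\rangle,\\
\B_d(a\circ x,b\circ y)&=\langle(\id\ot\LL_\tl(y))\Diamond x+\tau(\id\ot\LL_\tl(x))\Diamond y,\ a\ot b\rangle,\\
\B_d(a\circ y,x\circ b)&=\langle(\id\ot\LL_\circ(x))\Diamond y-(\LL_\tl(y)\ot\id)\nabla x,\ a\ot b\rangle,\\
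\B_d(\{x,a\},y\tl b)&=-\langle(\LL_\tr(x)\ot\id)\Diamond y+(\id\ot\RR_\circ(y))\Delta x,\ a\ot b\rangle.
\end{align*}
On substitution, the six scalars in \eqref{eq:six} become, in order, the pairings of $a\ot b$ with the left side minus the right side of Eqs.~\eqref{eq:b1}--\eqref{eq:b6}.
\end{proof}

Subalgebras and quotients of post-Lie algebras are post-Lie algebras. So Lemma~\ref{lem:reduction} and Theorem~\ref{thm:manin} yield the following.

\begin{cor}\label{cor:subq}
Every subquotient of a special post-L-dendriform bialgebra is a special post-L-dendriform bialgebra.
\end{cor}

\section{Rota-Baxter Lie bialgebras and special post-L-dendriform bialgebras}\label{sec:3}

We now pass between the two kinds of bialgebras in both directions. We then show that embeddings of Manin triples behave differently in zero and nonzero weights.

\subsection{The induced bialgebra in arbitrary weight}

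Let $(\g,P)$ be a Rota-Baxter Lie algebra of weight $\lambda$. Following \cite{BGLM}, a linear map $Q:\g\to\g$ is {\bf admissible} to $(\g,P)$ if
\begin{equation}\label{eq:adm}
Q[Px,y]=[Px,Qy]+Q[x,Qy]+\lambda[x,Qy],\quad\forall x,y\in\g.
\end{equation}
A {\bf Rota-Baxter Lie bialgebra} $(\g,P,\delta,Q)$ of weight $\lambda$ is a Lie bialgebra $(\g,\delta)$ with Rota-Baxter operators $P$ on $\g$ and $Q^*$ on $\g^*$ of weight $\lambda$, such that $Q$ is admissible to $(\g,P)$ and $P^*$ is admissible to $(\g^*,Q^*)$. We use the following characterization.

\begin{thm}[{\cite[Theorem~3.11]{BGLM}}]\label{thm:bglm}
Let $(\g,P)$ and $(\g^*,Q^*)$ be Rota-Baxter Lie algebras of weight $\lambda$, and let $\delta$ be dual to the bracket of $\g^*$. Then $(\g,P,\delta,Q)$ is a Rota-Baxter Lie bialgebra if and only if the two brackets extend to a Lie bracket on $\dd=\g\oplus\g^*$ for which $\B_d$ is invariant and $R=P+Q^*$ is a Rota-Baxter operator of weight $\lambda$.
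\end{thm}

The {\bf induced} $\Omega$-pair of $(\g,P,\delta,Q)$ has the operations
\begin{equation}\label{eq:induced}
x\circ y=[Px,y],\qquad x\tl y=-Q[x,y],\qquad x\bu y=\lambda[x,y]
\end{equation}
on $\g$, and the same operations on $\g^*$ with $(Q^*,P^*)$ in place of $(P,Q)$.

\begin{pro}\label{pro:induced}
The induced $\Omega$-pair of a Rota-Baxter Lie bialgebra of weight $\lambda$ is a special post-L-dendriform bialgebra. Its double is $\dd$, with the operations of Eq.~\eqref{eq:induced} for the operators $R=P+Q^*$ and $\widehat R=Q+P^*$.
\end{pro}

\begin{proof}
The operator $\widehat R$ is the adjoint of $R$, so $\B_d([Ru,v],w)=\B_d(u,\widehat R[v,w])$. Hence the stated operations make $\dd$ a metric $\Omega$-algebra, which is the double by Lemma~\ref{lem:double}. The Rota-Baxter identity reads
\begin{equation}\label{eq:rb}
R\{u,v\}=[Ru,Rv]=u\circ Rv,\quad\forall u,v\in\dd.
\end{equation}
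Since $\LL_\circ(u)=\ad(Ru)$, Eqs.~\eqref{eq:pl1} and \eqref{eq:pl2} follow from the Jacobi identity and Eq.~\eqref{eq:rb}. Now apply Theorem~\ref{thm:manin}.
\end{proof}

For $\lambda=0$ this recovers the induction in \cite[Proposition~3.23]{BGLM}. The step on the double parallels \cite[Proposition~2.15]{LBG}.

\subsection{The lift and the converse}

Fix $\lambda\in\K$. Put $\mu=\lambda^{-1}$ if $\lambda\ne0$, and $\mu=0$ if $\lambda=0$. An $\Omega$-algebra is {\bf of type $\lambda$} if $\lambda\mu\,(x\bu y)=x\bu y$ for all $x,y$. This is no condition for $\lambda\neq0$, and it means $\bu=0$ for $\lambda=0$. An $\Omega$-pair is of type $\lambda$ if both of its algebras are.

\begin{defi}
Let $A$ be an $\Omega$-algebra of type $\lambda$. Its {\bf lift} is the direct sum $\wt A=A_0\oplus A_1\oplus A_2$ of three copies of $A$, where $x_i$ denotes the copy of $x$ in $A_i$. It carries the antisymmetric bracket
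\begin{equation}\label{eq:lift}
\begin{gathered}
{}[x_0,y_0]=\{x,y\}_0,\qquad[x_0,y_1]=(x\circ y)_1,\qquad[x_0,y_2]=(x\tr y)_2,\\
[x_1,y_1]=\mu(x\bu y)_1-(x\tl y)_2,\qquad[x_1,y_2]=[x_2,y_2]=0,
\end{gathered}
\end{equation}
and the operators
\begin{equation}\label{eq:PQ}
P_A(x_0+y_1+z_2)=(y-\lambda x)_0,\qquad Q_A(x_0+y_1+z_2)=z_1-\lambda z_2.
\end{equation}
\end{defi}

\begin{pro}\label{pro:lift}
Let $(D,\B)$ be a metric post-Lie algebra of type $\lambda$. Define $\wt\B(u_i,v_j)$ to be $\B(u,v)$ if $i+j=2$, and $0$ otherwise. Then $\wt D$ is a Lie algebra, $\wt\B$ is a nondegenerate symmetric invariant form on it, and $P_D$ is a Rota-Baxter operator of weight $\lambda$ with adjoint $Q_D$.
\end{pro}

\begin{proof}
The algebra $\wt D$ is the double extension \cite{MR} of $(D,\mu\bu,\B)$ by $(D,\{-,-\})$. We check the Jacobi identity directly, according to the indices of the three arguments.
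\begin{itemize}
\item For $(0,0,0)$ it is the Jacobi identity of $\{-,-\}$.
\item For $(0,0,1)$ it is Eq.~\eqref{eq:pl2}.
\item For $(0,0,2)$ it holds because $\LL_\tr$ is the coadjoint representation of $(D,\{-,-\})$, by Eq.~\eqref{eq:coad}.
\item For $(0,1,1)$ it follows from Eqs.~\eqref{eq:pl1} and \eqref{eq:s2}.
\item For $(1,1,1)$ it follows from the Jacobi identity of $\bu$ and Eq.~\eqref{eq:s1}.
\end{itemize}
Here Eqs.~\eqref{eq:s1} and \eqref{eq:s2} hold by Theorem~\ref{thm:manin}(a). In every other case all three terms vanish.

The trilinear form $\wt\B([-,-],-)$ can be nonzero only when the indices are a permutation of $(0,0,2)$, $(0,1,1)$ or $(1,1,1)$. It is alternating in the first case by Eq.~\eqref{eq:coad}, and in the other two by Eq.~\eqref{eq:metric}. So $\wt\B$ is invariant.

Let $X=u_0+v_1+w_2$ and $X'=u'_0+v'_1+w'_2$. Put $s=v-\lambda u$ and $s'=v'-\lambda u'$, so that $P_DX=s_0$ and $P_DX'=s'_0$. Then
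\[
\wt\B(P_DX,X')=\B(s,w')=\wt\B(X,Q_DX').
\]
The components of $[P_DX,X']+[X,P_DX']+\lambda[X,X']$ in $D_0$ and $D_1$ are respectively
\begin{gather*}
\{s,u'\}+\{u,s'\}+\lambda\{u,u'\},\\
s\circ v'-s'\circ v+\lambda(u\circ v'-u'\circ v+\mu\,v\bu v')=\{v,v'\}.
\end{gather*}
Therefore $P_D$ sends this element to
\[
\big(\{s+\lambda u,s'+\lambda u'\}-\lambda\{s,u'\}-\lambda\{u,s'\}-\lambda^2\{u,u'\}\big)_0=\{s,s'\}_0=[P_DX,P_DX'].\qedhere
\]
\end{proof}

Let $A$ be an $\Omega$-pair of type $\lambda$. We identify $\wt{A^*}$ with the dual of $\wt A$ by setting $\langle x_i,a_j\rangle=\langle x,a\rangle$ if $i+j=2$, and $0$ otherwise. Then $Q_A^*=P_{A^*}$ and $P_A^*=Q_{A^*}$. Let $\delta_A:\wt A\to\wt A\ot\wt A$ be dual to the bracket of $\wt{A^*}$. We can now state the main result.

\begin{thm}\label{thm:main}
Let $\lambda\in\K$ and let $A$ be an $\Omega$-pair of type $\lambda$. The following are equivalent.
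\begin{enumerate}
\item $A$ is a special post-L-dendriform bialgebra.
\item $(D(A),A,A^*)$ is a Manin triple of post-Lie algebras with a left-invariant form.
\item $(\wt A,P_A,\delta_A,Q_A)$ is a Rota-Baxter Lie bialgebra of weight $\lambda$.
\item $A$ is a subquotient of the bialgebra induced by a Rota-Baxter Lie bialgebra $\g$ of weight $\lambda$.
\end{enumerate}
In {\rm(d)} one may take $\g=\wt A$, of dimension $3\dim A$. In particular, the special L-dendriform bialgebras are exactly the subquotients of the bialgebras induced in weight zero.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is Theorem~\ref{thm:manin}.

(b)$\Rightarrow$(c). Apply Proposition~\ref{pro:lift} to $D=D(A)$. We have $\wt D=\wt A\oplus\wt{A^*}$, and its invariant form is the form $\B_d$ of this decomposition. Since $A$ and $A^*$ are subalgebras of $D$, Eq.~\eqref{eq:lift} shows that their lifts are Lie subalgebras of $\wt D$. Finally $P_D=P_A+P_{A^*}=P_A+Q_A^*$. So Theorem~\ref{thm:bglm} gives (c).

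(c)$\Rightarrow$(d). Take $S=A_1\oplus A_2$ and $I=A_2$. By Eqs.~\eqref{eq:induced}, \eqref{eq:lift} and \eqref{eq:PQ}, the induced operations of $\wt A$ satisfy
\begin{equation}\label{eq:recover}
\begin{aligned}
(x_1+x'_2)\circ(y_1+y'_2)&=(x\circ y)_1+(x\tr y')_2,\\
(x_1+x'_2)\tl(y_1+y'_2)&=(x\tl y)_1-\lambda(x\tl y)_2,\\
(x_1+x'_2)\bu(y_1+y'_2)&=(x\bu y)_1-\lambda(x\tl y)_2.
\end{aligned}
\end{equation}
Thus $S$ is a subalgebra, $I$ is an ideal of $S$, and $S/I\cong A$. We have $I^\perp=A_1^*\oplus A_2^*$ and $S^\perp=A_2^*$, where $A^*_j$ is the $j$th copy of $A^*$. So the same formulas for $A^*$ verify condition (b) of Definition~\ref{defi:subq} and give $I^\perp/S^\perp\cong A^*$. The two isomorphisms respect the pairings, since $\langle x_1,a_1\rangle=\langle x,a\rangle$.

(d)$\Rightarrow$(a) follows from Proposition~\ref{pro:induced} and Corollary~\ref{cor:subq}.

The last assertion follows from Remark~\ref{rmk:zero}, because a subquotient of a bialgebra induced in weight zero is of type $0$.
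\end{proof}

A special post-L-dendriform algebra $A$ is a bialgebra when $A^*$ is given the zero operations. So the theorem has the following consequence for algebras.

\begin{cor}\label{cor:alg}
If $A$ is a special post-L-dendriform algebra of type $\lambda$, then $(\wt A,P_A)$ is a Rota-Baxter Lie algebra of weight $\lambda$, the map $Q_A$ is admissible to it, and $A$ is a quotient of a subalgebra of $\wt A$ for the operations of Eq.~\eqref{eq:induced}.
\end{cor}

\subsection{Embeddings of Manin triples}

For special post-L-dendriform bialgebras $A$ and $G$, an {\bf embedding of Manin triples} is a homomorphism $D(A)\to D(G)$ that preserves $\B_d$ and maps $A$ into $G$ and $A^*$ into $G^*$. In weight zero, the lift gives one.

\begin{cor}\label{cor:embed}
\begin{enumerate}
\item Every pre-Lie algebra $D$ with a nondegenerate symmetric left-invariant form embeds isometrically into the pre-Lie algebra induced by a Rota-Baxter operator of weight zero and square zero on a quadratic Lie algebra of dimension $3\dim D$.
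\item The Manin triple of every special L-dendriform bialgebra $A$ embeds into the one induced by a Rota-Baxter Lie bialgebra of weight zero and dimension $3\dim A$, with $P^2=Q^2=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\lambda=0$ in Proposition~\ref{pro:lift}. Then $P_D^2=Q_D^2=0$. The map $u\mapsto u_1$ preserves the forms, and Eq.~\eqref{eq:recover} for $D$ shows that it is a homomorphism. For (b), take $D=D(A)$.
\end{proof}

\begin{rmk}
Over $\mathbb R$, the products in (a) are the Levi-Civita products of flat left-invariant pseudo-metrics \cite{AM}. The subalgebra $D_1$ of the induced pre-Lie algebra $\wt D$ has the complementary ideal $D_0\oplus D_2$. Hence every connected and simply connected Lie group with such a metric is a totally geodesic subgroup of one whose metric comes from a Rota-Baxter operator on a quadratic Lie algebra.
\end{rmk}

In nonzero weight, embeddings produce no new bialgebras.

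\begin{pro}\label{pro:rigid}
Let $\lambda\neq0$. Suppose that the Manin triple of a special post-L-dendriform bialgebra $A$ embeds into the one induced by a Rota-Baxter Lie bialgebra $\g$ of weight $\lambda$. Then $A$ is induced by a Rota-Baxter Lie bialgebra of weight $\lambda$ on the space $A$ itself.
\end{pro}

\begin{proof}
Identify $D=D(A)$ with its image in $\dd$. It is nondegenerate, and it is a Lie subalgebra because $[u,v]=\lambda^{-1}u\bu v$. Thus $\dd=D\oplus D^\perp$ and $[D,D^\perp]\subseteq D^\perp$. For $u\in D$, write $Ru=Tu+T'u$ with $Tu\in D$ and $T'u\in D^\perp$. For $u,v,w\in D$ we get
\[
[T'u,v]=u\circ v-[Tu,v]\in D\cap D^\perp=0,
\]
and then $\B_d([T'u,T'v],w)=\B_d(T'u,[T'v,w])=0$. So $u\circ v=[Tu,v]$, and the $D$-component of Eq.~\eqref{eq:rb} is $T\{u,v\}=[Tu,Tv]$. This says that $T$ is a Rota-Baxter operator of weight $\lambda$ on $D$.

For $x,y\in A$ we have $\B_d(Tx,y)=\B_d(Px,y)=0$. Hence $T(A)\subseteq A$, and likewise $T(A^*)\subseteq A^*$. Theorem~\ref{thm:bglm} now gives a Rota-Baxter Lie bialgebra on $A$. It induces the given $\circ$ and $\bu$ on $D$, and therefore the given $\tl$ by Eq.~\eqref{eq:metric}.
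\end{proof}

\section{Admissible CYBEs and the optimality of the lift}\label{sec:4}

We first show that the lift respects the coboundary theory. We then construct one family of special L-dendriform bialgebras which shows, for all weights at once, that Theorem~\ref{thm:main} is optimal.

\subsection{Lifting solutions of the Yang-Baxter equations}

For $r=\sum_ix^i\ot y^i\in A\ot A$ and a product $*$ on $A$, put
\begin{gather*}
r_{12}*r_{13}=\sum_{i,j}x^i*x^j\ot y^i\ot y^j,\qquad r_{12}*r_{23}=\sum_{i,j}x^i\ot y^i*x^j\ot y^j,\\
r_{13}*r_{23}=\sum_{i,j}x^i\ot x^j\ot y^i*y^j.
\end{gather*}
For antisymmetric $r$, the {\bf $Q$-admissible CYBE} of \cite{BGLM} in $(\g,P)$ consists of the equations
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,\qquad(P\ot\id)r=(\id\ot Q)r.
\]
In a special post-L-dendriform algebra we consider
\begin{equation}\label{eq:ybe}
r_{12}\tl r_{13}=r_{12}\circ r_{23}+r_{13}\circ r_{23},\qquad r_{12}\bu r_{13}+r_{12}\bu r_{23}+r_{13}\bu r_{23}=0.
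\end{equation}
For $\bu=0$ this is the equation of \cite{BHC}. By \cite[Proposition~4.9]{BGLM}, the admissible CYBE implies it in an algebra induced in weight zero. The lift gives an equivalence, valid for every algebra and every weight.

\begin{thm}\label{thm:ybe}
Let $A$ be a special post-L-dendriform algebra of type $\lambda$, and let $r=\sum_ix^i\ot y^i\in A\ot A$ be antisymmetric. Then $r$ satisfies Eq.~\eqref{eq:ybe} if and only if the antisymmetric tensor
\[
\wt r=\sum_i\big(x^i_0\ot y^i_2+x^i_1\ot y^i_1+x^i_2\ot y^i_0\big)
\]
solves the $Q_A$-admissible CYBE in $(\wt A,P_A)$.
\end{thm}

\begin{proof}
Both $(P_A\ot\id)\wt r$ and $(\id\ot Q_A)\wt r$ equal $\sum_ix^i_0\ot(y^i_1-\lambda y^i_2)$. So only the CYBE itself has to be considered.

Give $A^*$ the zero operations and let $D=D(A)$. Define $T_r:A^*\to A$ by $T_ra=\sum_i\langle x^i,a\rangle y^i$, and put $\bar a=a+T_ra$. By antisymmetry, the graph $\Gamma=\{\bar a\mid a\in A^*\}$ satisfies $\Gamma^\perp=\Gamma$. Eq.~\eqref{eq:forms} gives
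\begin{align*}
\theta(\bar a,\bar b,\bar c)&=-\langle T_rb\tl T_rc,a\rangle-\langle T_ra\circ T_rc,b\rangle+\langle T_ra\circ T_rb,c\rangle\\
&=\langle-r_{12}\tl r_{13}+r_{12}\circ r_{23}+r_{13}\circ r_{23},\ a\ot b\ot c\rangle,\\
\chi(\bar a,\bar b,\bar c)&=\langle T_rb\bu T_rc,a\rangle-\langle T_ra\bu T_rc,b\rangle+\langle T_ra\bu T_rb,c\rangle\\
&=\langle r_{12}\bu r_{13}+r_{12}\bu r_{23}+r_{13}\bu r_{23},\ a\ot b\ot c\rangle.
\end{align*}
Hence Eq.~\eqref{eq:ybe} holds if and only if $\Gamma$ is a subalgebra of $D$.

The summand $\wt{A^*}$ of the quadratic Lie algebra $\wt D$ is abelian. So the computation made for $\chi$ also shows that $\wt r$ solves the CYBE if and only if the graph of $T_{\wt r}$ is a Lie subalgebra of $\wt D$. Since $T_{\wt r}(a_j)=(T_ra)_j$, this graph is $\Gamma_0\oplus\Gamma_1\oplus\Gamma_2$. By Eq.~\eqref{eq:lift}, it is a Lie subalgebra if and only if $\Gamma$ is closed under $\circ$, $\tl$ and $\mu\bu$. As $D$ is of type $\lambda$, this again means that $\Gamma$ is a subalgebra of $D$.
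\end{proof}

\subsection{Optimality}

The next lemma detects the three summands of $\wt A$ inside an arbitrary Rota-Baxter Lie bialgebra from which $A$ is obtained.

\begin{lem}\label{lem:bound}
Let $A$ be a subquotient of the bialgebra induced by a Rota-Baxter Lie bialgebra $(\g,P,\delta,Q)$ of any weight. Assume that $\LL_\circ:A\to\End(A)$ and $\LL_\circ:A^*\to\End(A^*)$ are injective. For $u\in D(A)$, define $X_u,Y_u\in\End(A)$ and $Z_u\in\End(A^*)$ by
\[
X_ux=\pi_+(u\circ x),\qquad Y_ux=\pi_+\{u,x\},\qquad Z_ua=-\pi_-\{u,a\}.
\]
If, for some $u$, their characteristic polynomials are pairwise coprime, then $\dim\g\geq3\dim A$.
\end{lem}

\begin{proof}
Let $A=S/I$, and let $\phi:C\to D(A)$ be as in Lemma~\ref{lem:reduction}. Note that $\pi_\pm$ preserve $C$ and commute with $\phi$. Choose $U\in C$ with $\phi U=u$, and put
\[
\Theta_+=\pi_+\,\ad(RU)|_\g,\qquad\Theta_-=\pi_-\,\ad(RU)|_{\g^*}.
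\]
Invariance of $\B_d$ gives $\Theta_-=-\Theta_+^*$. We show that each of the three polynomials divides the characteristic polynomial of $\Theta_+$.

First, for $s\in S$ we have $\Theta_+s=\pi_+(U\circ s)\in S$ and $\phi\Theta_+s=X_u\phi s$. So $(A,X_u)$ is a quotient of $(S,\Theta_+)$.

Second, Eq.~\eqref{eq:rb} gives $\Theta_+Ps=P\pi_+\{U,s\}$, so $P(S)$ is stable under $\Theta_+$. If $Ps=0$, then $s\circ S=0$. In that case $\phi s\circ A=0$, and so $\phi s=0$ by assumption. Hence $Ps\mapsto\phi s$ is a well-defined surjection $P(S)\to A$. It intertwines $\Theta_+$ with $Y_u$.

Third, the same argument in $\g^*$ shows that $Q^*c\mapsto\phi c$ is a well-defined surjection $Q^*(I^\perp)\to A^*$. It intertwines $-\Theta_-=\Theta_+^*$ with $Z_u$.

The three divisors are pairwise coprime and each has degree $\dim A$. Their product therefore divides a polynomial of degree $\dim\g$.
\end{proof}

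We now build bialgebras to which the lemma applies. The underlying metric pre-Lie algebra is a flat double extension, in the sense of Aubert and Medina \cite{AM}, of an algebra with zero product.

\begin{ex}\label{ex:main}
Let $n\geq2$ and let $V$ be a vector space of dimension $n-2$. On
\[
D=\K e\oplus\K f\oplus\K p\oplus\K q\oplus V\oplus V^*
\]
take the symmetric form with $\B(e,f)=\B(p,q)=1$ and $\B(v,\xi)=\langle v,\xi\rangle$ for $v\in V$ and $\xi\in V^*$, all other pairings between the summands being zero. Put $W=\K p\oplus V\oplus V^*$. Define skew operators $H$ and $N(w)$, for $w\in W$, by
\begin{gather*}
He=e,\quad Hf=-f,\quad Hp=-p,\quad Hq=q,\quad Hv=3v,\quad H\xi=-3\xi,\\
N(w)t=\B(f,t)w-\B(w,t)f,\quad\forall t\in D.
\end{gather*}
They satisfy $[H,N(w)]=N(Hw-w)$ and $[N(w),N(w')]=0$. Set $\bu=0$ and
\[
\LL_\circ(e)=H,\qquad\LL_\circ(f)=\LL_\circ(q)=0,\qquad\LL_\circ(w)=N(w),\quad\forall w\in W.
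\]
Then $\{e,f\}=-f$, $\{e,q\}=q$ and $\{e,w\}=Hw-w$, while the bracket of any two elements of $\K f\oplus\K q\oplus W$ lies in $\K f$. So Eq.~\eqref{eq:pl2} holds, and $D$ is a pre-Lie algebra with a left-invariant form. Define $\tl$ by Eq.~\eqref{eq:metric}.

Put $e'=e+q$ and $p'=p-f$. Then
\[
A(n)=\K e\oplus\K p\oplus V,\qquad A'(n)=\K e'\oplus\K p'\oplus V^*
\]
are complementary isotropic subspaces. The nonzero $\circ$-products within them are
\begin{align*}
e\circ e&=e,& e\circ p&=-p,& e\circ v&=3v,& p\circ e&=p,& v\circ e&=v,\\
e'\circ e'&=e',& e'\circ p'&=-p',& e'\circ\xi&=-3\xi,& p'\circ e'&=p',&\xi\circ e'&=\xi.
\end{align*}
Both subspaces are thus closed under $\circ$, and then also under $\tl$ by Eq.~\eqref{eq:metric}. Identify $A'(n)$ with $A(n)^*$ through $\B$. By Theorem~\ref{thm:manin}, $A(n)$ is a special L-dendriform bialgebra of dimension $n$ with double $D$. It is of type $\lambda$ for every $\lambda$.
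\end{ex}

\begin{thm}\label{thm:sharp}
Let $A(n)=S/I$ be a subquotient of the bialgebra induced by a Rota-Baxter Lie bialgebra $(\g,P,\delta,Q)$ of any weight.
\begin{enumerate}
\item We have $\dim\g\geq3n$. Hence the dimension in Theorem~\ref{thm:main} is optimal for every weight and every $n\geq2$.
\item If $n\geq3$, then $I$ is not an ideal of the $\Omega$-algebra $\g$, and $S^\perp$ is not an ideal of the $\Omega$-algebra $\g^*$. Hence $A(n)$ is neither a sub-bialgebra of a quotient, nor a quotient of a sub-bialgebra, of any induced bialgebra.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The elements $e$ and $e'$ are right identities of $A(n)$ and $A(n)^*$ for $\circ$. So the injectivity assumptions of Lemma~\ref{lem:bound} hold. Take $u=e+e'=2e+q$. Then $\LL_\circ(u)=2H$ and
\begin{align*}
\{u,e\}&=e-e',&\{u,p\}&=-3p-p',&\{u,v\}&=4v,\\
\{u,e'\}&=e'-e,&\{u,p'\}&=-3p'-p,&\{u,\xi\}&=-8\xi.
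\end{align*}
The characteristic polynomials of $X_u$, $Y_u$ and $Z_u$ are therefore
\[
(t-2)(t+2)(t-6)^{n-2},\quad(t-1)(t+3)(t-4)^{n-2},\quad(t+1)(t-3)(t-8)^{n-2}.
\]
They are pairwise coprime, and Lemma~\ref{lem:bound} applies.

(b) We have $\{e,e'\}=e'-e$, and $\LL_\circ(e)=\LL_\circ(e')=H$ is invertible. For $t\in D$, $v\in V$ and $\xi\in V^*$, the definitions give $\B(t\circ e,v)=\B(t,v)$ and $\B(t\circ e',\xi)=\B(t,\xi)$. Thus $e\tl v=-v$ and $e'\tl\xi=-\xi$, so
\begin{equation}\label{eq:nonzero}
e\tr(e\tl v)=-4v,\qquad e'\tr(e'\tl\xi)=2\xi.
\end{equation}

Suppose that $I$ is an ideal of $\g$. We will find a preimage $y\in S$ of $e$ with $Py\in I$, and show that this contradicts admissibility. Keep the notation $C$ and $\phi$ of Lemma~\ref{lem:reduction}. That lemma, applied with $\g$ in place of $S$, shows that $\g\oplus I^\perp$ is also a subalgebra of $\dd$.

Choose $x\in S$ and $a\in I^\perp$ with $\phi x=e$ and $\phi a=e'$. Put $b=\pi_-\{x,a\}\in I^\perp$, so that $\phi b=e'$. By Eq.~\eqref{eq:rb},
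\[
R\{x,a\}=-a\circ Px\in\g\oplus I^\perp,
\]
and hence $Rb\in I^\perp$. Applying $\phi$ to $b\circ Rb=[Rb,Rb]=0$ gives $H\phi(Rb)=0$. Therefore $Rb\in C^\perp$.

Now put $y=\pi_+\{b,x\}\in S$, so that $\phi y=e$. For $c\in I^\perp$ we have $x\circ c\in C$, and so
\[
\langle Py,c\rangle=\B_d([Rb,Rx],c)=\B_d(Rb,x\circ c)=0.
\]
Thus $Py\in I$. Since $n\geq3$, we can choose $z\in S$ such that $\phi z=v$ is a nonzero element of $V$. Eq.~\eqref{eq:adm} says that $y\tr Qt=-Py\tl t$ for all $t\in\g$. Taking $t=[y,z]$ gives
\[
y\tr(y\tl z)=Py\tl[y,z]\in I.
\]
Applying $\phi$ yields $e\tr(e\tl v)=0$, contrary to Eq.~\eqref{eq:nonzero}.

The facts used about $e$ and $e'$ are symmetric in these two elements. So interchanging $(\g,S,I,e,v)$ with $(\g^*,I^\perp,S^\perp,e',\xi)$ shows that $S^\perp$ is not an ideal of $\g^*$.

Finally, a sub-bialgebra of a quotient is a subquotient for which $I$ is an ideal of $\g$. A quotient of a sub-bialgebra is a subquotient for which $S^\perp$ is an ideal of $\g^*$. Both have been excluded.
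\end{proof}

In particular, $A(n)$ is not itself induced in any weight. By Proposition~\ref{pro:rigid}, its Manin triple embeds into no Manin triple induced in nonzero weight, although by Corollary~\ref{cor:embed} it embeds into one induced in weight zero.

\end{document}
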